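\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{\sc Remark}[section]
\def\ep{\mathsf{E}\,}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Gaussian Process Approximation for Two-color Randomly Reinforced Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2011) showed that the normalized composition of a two-color randomly reinforced urn differs from its limit by a Brownian tail integral, up to an almost sure error of smaller order. We give a short proof in which one construction serves for equal and unequal reinforcement means and for all moment orders. Exponential alarm clocks make the next color predictable. The innovations of each color are then i.i.d., and so are the Skorokhod times that embed them. The classical strong law for i.i.d.\ variables thus replaces the martingale analysis of the urn, with its truncations and conditional variances. The hypotheses, rates and stopping-time properties of the original theorems are all retained, and the rate for unequal means is slightly improved.
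\end{abstract}

\section{Introduction}

The asymptotic theory of urn models has two standard methods. One follows the urn draw by draw and looks for martingales. The other, due to Athreya and Karlin (1968), runs the urn in continuous time; see Janson (2004). Strong Gaussian approximations for urns with random replacements were obtained by the first method in Bai, Hu and Zhang (2002) and Zhang and Hu (2009). This paper concerns the randomly reinforced urn (RRU), an extension of P\'olya's urn whose limit is random and whose colors may grow at different speeds.

The model is the following. The urn starts with real amounts $Y_{0,1},Y_{0,2}>0$ of two colors. Let $\bm Y_n=(Y_{n,1},Y_{n,2})$ be its content after $n$ steps, and put $|\bm Y_n|=Y_{n,1}+Y_{n,2}$. Given the past, step $n$ draws color $k$ with probability $Y_{n-1,k}/|\bm Y_{n-1}|$ and adds an amount $U_{n,k}\ge0$ to that color. The vectors $\bm U_n=(U_{n,1},U_{n,2})$ have a common law with means $m_1,m_2>0$, and $\bm U_n$ is independent of the past and the $n$-th draw taken together.

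Convergence of the composition goes back to Athreya (1969). For later results see Muliere, Paganoni and Secchi (2006), May and Flournoy (2009), Zhang, Hu, Cheung and Chan (2014) and Janson (2024). Crimaldi (2009) and Aletti, May and Secchi (2009) proved conditional central limit theorems for bounded reinforcements with equal means. Zhang (2011) obtained an almost sure approximation by a Brownian tail integral, for equal and unequal means, under moment conditions alone. From it he derived laws of the iterated logarithm, functional limit theorems and the absence of atoms in the limit. We know of no other proof of this approximation.

Our purpose is to give a simpler one. Let each color be drawn when its own exponential alarm rings. A draw of color $k$, whose current amount is $Y$, raises $m_k^{-1}\log Y$ by about $U/(m_kY)$. It also advances the alarm by about $V/Y$, where $V$ is a standard exponential variable. The two alarms always show nearly the same time, so they cancel when the colors are compared. What remains is a weighted sum of the centered variables
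$$\xi=U/m_k-V,$$
whose law depends on the color but not on the content of the urn. We embed these variables in a Brownian motion and put all dependence on the content into a scaling factor. The estimates then become pathwise consequences of the strong law for i.i.d.\ sequences.

The ingredients are classical. The alarms are the Athreya--Karlin embedding, in the form known as Rubin's construction (Davis (1990)). The comparison of split times with the logarithm of the population goes back to Athreya and Karlin (1967). Oliveira (2008) combined Rubin's construction with Donsker's theorem to get weak limits for urns with deterministic feedback. Strong approximation by Skorokhod embedding is due to Strassen (1964). From Zhang (2011) we keep the use of that embedding, the logarithmic transform, the normalizing weights and the final summation by parts. No result of his paper is assumed.

Sections \ref{secEqual} and \ref{secUnequal} state the theorems for equal and unequal means, numbered as in the arXiv version of Zhang (2011). Section \ref{secRemark} compares the two arguments, and Appendix \ref{secProofs} contains the proofs.

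Throughout, the colors are labeled so that $\rho=m_1/m_2\le1$. We write $k_n$ for the color of the $n$-th draw, and
$$X_{n,k}=I\{k_n=k\},\quad N_{n,k}=\sum_{l\le n}X_{l,k},\quad \mathcal F_n=\sigma(k_l,\bm U_l:l\le n),\quad \sigma_k^2=\ep(U_{1,k}/m_k)^2.$$
All $\sigma$-fields are completed. Asymptotic relations hold almost surely, and the implied constants may be random. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\approx b_n$ if both $a_n=O(b_n)$ and $b_n=O(a_n)$. The tail integral of a Brownian motion $B$ is taken in its continuous version
\begin{equation}\label{eqG}
G(x)=\int_x^\infty\frac{dB(y)}{y}=-\frac{B(x)}{x}+\int_x^\infty\frac{B(y)}{y^2}\,dy,\qquad x>0,
\end{equation}
so it can be evaluated at random points.

\section{Equal reinforcement mean case}\label{secEqual}

Let $m_1=m_2$, and let $Z_n=Y_{n,1}/|\bm Y_n|$ be the proportion of the first color.

\begin{thm}\label{thLimitEqual}
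If both reinforcements have a finite moment of some order $q>1$, then $Z_n$ converges almost surely to a limit $Z_\infty\in(0,1)$.
\end{thm}

We may therefore define
$$H=\frac{\sigma_1^2}{Z_\infty}+\frac{\sigma_2^2}{1-Z_\infty}$$
and state the main theorem.

\begin{thm}\label{thEqual}
Let $m_1=m_2$, and let both reinforcements have a finite moment of order $p\in[2,4)$. Put $\lambda_n=n^{-1/2}(\log\log n)^{1/2}$ if $p=2$, and $\lambda_n=n^{1/p-1}(\log n)^{1/2}$ if $p>2$. An extension of the probability space carries a standard Brownian motion $B$, a filtration $\{\mathscr G_n\}$ and stopping times $0=T_0\le T_1\le\cdots$ such that
\begin{equation}\label{eqEqual}
Z_\infty-Z_n=Z_\infty(1-Z_\infty)H\int_{nH}^\infty\frac{dB(y)}{y}+o(\lambda_n)\quad a.s.,
\end{equation}
and the following properties hold.
\begin{description}
\item[\rm Property (a)] $\mathscr G_n$ contains $\mathcal F_n$ and $\sigma(T_n)$.
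\item[\rm Property (b)] $T_n=nH+o(n^{2/p})$ a.s.
\item[\rm Property (c)] The process $B(T_n+\cdot)-B(T_n)$ is a standard Brownian motion independent of $\mathscr G_n$, and hence of $\mathcal F_n$.
\end{description}
\end{thm}

\begin{rem}\rm
The $T_n$ are stopping times of a filtration $\{\mathscr H_t\}$ in which $B$ is a Brownian motion, and $\mathscr G_n\subset\mathscr H_{T_n}$. The construction does not depend on $p$.
\end{rem}

\section{Unequal reinforcement mean case}\label{secUnequal}

For general means the natural normalization is $\psi_n=Y_{n,1}/Y_{n,2}^\rho$.

\begin{thm}\label{thLimit}
Let $0<\rho\le1$. If both reinforcements have a finite moment of some order $q>1$, then $\psi_n$ converges almost surely to a limit $\psi_\infty\in(0,\infty)$.
\end{thm}

\begin{thm}\label{thUnequal}
Let $m_1<m_2$, and let both reinforcements have a finite moment of order $p>2$. Put
$$\delta_*=\min\Big\{\frac{1-\rho}{\rho},\ 1-\frac2p,\ \frac12\Big\}.$$
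An extension of the probability space carries $B$, $\{\mathscr G_n\}$ and $\{T_n\}$ as in Theorem \ref{thEqual}, with Properties (a) and (c), such that for every $\delta\in(0,\delta_*)$
\begin{equation}\label{eqUnequal}
\psi_\infty-\psi_n=\frac{\sigma_1\sqrt{m_1}}{m_2^{\rho/2}}\int_{n^\rho/\psi_\infty}^\infty\frac{dB(y)}{y}+o\big(n^{-\rho(1+\delta)/2}\big)\quad a.s.,
\end{equation}
and, in place of Property (b),
\begin{description}
\item[\rm Property (b$'$)] $T_n=n^\rho/\psi_\infty+o(n^{\rho(1-\delta)})$ a.s.
\end{description}
\end{thm}

\begin{rem}\rm
The Gaussian process $W(x)=-xG(x)$ has covariance $x\wedge x'$, so it is a standard Brownian motion. Substituting $G(x)=-W(x)/x$ in (\ref{eqUnequal}) gives the second form in which Zhang (2011) states the result.
\end{rem}

\begin{rem}\label{remTwo}\rm
Zhang's range is $\delta<\delta_0=\min\{(1-\rho)/\rho,\,1/2-1/p\}$. We have $\delta_*\ge\delta_0$, with strict inequality whenever $1/2-1/p<(1-\rho)/\rho$. Our proof also covers $p=2$, where the error in (\ref{eqUnequal}) becomes $o(n^{-\rho/2}(\log\log n)^{1/2})$. That case is announced in the last remark of his paper.
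\end{rem}

\section{Concluding remark}\label{secRemark}

In the original proof, the martingale differences have conditional laws that change with the content of the urn. Here the variables to be embedded have one of two fixed laws. At the price of introducing the alarms, this removes four parts of the original argument.

\begin{enumerate}
\item To show that $0<\psi_\infty<\infty$, Zhang first proves $\log\psi_n=o(\log n)$, deduces polynomial growth of both colors, and then applies martingale convergence. Lemma \ref{lemColor} gives the limit, a rate and the linear expansion at once.
\item For equal means he truncates the reinforcements at $n^{1/p}$, recenters, bounds conditional second and fourth moments, and applies a martingale strong law to the embedding times. Our unscaled embedding times are i.i.d.\ within each color, so the classical strong law applies directly.
\item His case $2<p<4$ uses a law of the iterated logarithm obtained by first completing the case $p=2$. We go through the argument once.
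\item For unequal means he estimates and embeds a second martingale. We use the same construction with a different constant.
\end{enumerate}

The restrictions $p<4$ and $\delta<1/2$ correspond to the range of the Marcinkiewicz--Zygmund law. We do not address whether higher moments allow faster rates.

\appendix
\section{Proof of the main results}\label{secProofs}

We use two textbook theorems. The first is the strong law of Kolmogorov, Marcinkiewicz and Zygmund (Kallenberg (2002), Theorem 4.23). The second is Skorokhod's embedding of a single random variable (Billingsley (1995), Theorem 37.6).

\begin{description}
\item[\rm (MZ)] If $\zeta_1,\zeta_2,\ldots$ are i.i.d., $0\le\gamma<1/2$ and $\ep|\zeta_1|^{1/(1-\gamma)}<\infty$, then $\sum_{i\le j}\zeta_i=j\,\ep\zeta_1+o(j^{1-\gamma})$.
\item[\rm (S)] If $\xi$ is centered with finite variance, then a standard Brownian motion $b$ has a stopping time $\tau$, in its own filtration, with $b(\tau)\overset{d}{=}\xi$ and $\ep\tau=\ep\xi^2$. By the Burkholder--Davis--Gundy and Doob inequalities, $\ep\tau^{p/2}\le C_p\,\ep|\xi|^p$ for all $p\ge2$.
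\end{description}

\noindent{\it The alarms.} Let $V_{0,1},V_{0,2},V_1,V_2,\ldots$ be standard exponential variables, independent of each other and of the i.i.d.\ sequence $\{\bm U_n\}$. Give color $k$ an alarm, first set for time $V_{0,k}/Y_{0,k}$. Step $n$ takes place when the earlier alarm rings, say at time $s_n$ and for color $k$. We put $k_n=k$, add $U_{n,k}$ to this color, and reset its alarm to $s_n+V_n/Y_{n,k}$. The other alarm is left alone.

By lack of memory and induction, given $(s_l,k_l,\bm U_l)_{l\le n}$, the two remaining waiting times are independent and exponential with rates $Y_{n,1}$ and $Y_{n,2}$. So color $k$ rings next with probability $Y_{n,k}/|\bm Y_n|$, and we have built the RRU. Both colors are drawn infinitely often. Otherwise one alarm would stay at a finite setting that bounds every $s_n$, and the advances $V_n/Y_{n,k_n}$ would have a finite sum. This is impossible because $|\bm Y_n|=O(n)$ and $\sum V_n/n=\infty$.

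When a color $k$ is fixed, a prime denotes the subsequence along its draws: $\zeta_j'$ is the value of $\zeta_n$ at the $j$-th draw of color $k$. Since $k_n$ is determined before step $n$, we can use the optional skipping principle of Doob (1936).

\begin{description}
\item[\rm (D)] Suppose that, for some filtration, $k_n$ is $\mathscr G_{n-1}$-measurable and $\zeta_n$ is $\mathscr G_n$-measurable. Suppose also that on $\{k_n=k\}$ the conditional law of $\zeta_n$ given $\mathscr G_{n-1}$ is a fixed law $\nu$. Then the $\zeta_j'$ are i.i.d.\ with law $\nu$.
\end{description}
Indeed, the event that the $j$-th draw of color $k$ is step $n$ and $(\zeta_1',\ldots,\zeta_{j-1}')\in A$ belongs to $\mathscr G_{n-1}$. Condition on $\mathscr G_{n-1}$ and sum over $n$.

Apply (D) to the filtration generated by $V_{0,1},V_{0,2}$ and $(\bm U_l,V_l)_{l\le n}$. Writing $U_j'$ for the $j$-th reinforcement of color $k$, we see that the pairs $(U_j',V_j')$ are independent copies of $(U_{1,k},V_1)$. Put
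$$\xi_n=U_{n,k_n}/m_{k_n}-V_n.$$
Then the $\xi_j'$ are i.i.d.\ and centered, with variance $(\sigma_k^2-1)+1=\sigma_k^2\le\infty$.

\begin{lem}\label{lemColor}
Let $\ep U_{1,k}^q<\infty$, where $1<q\le2$. There is a finite random variable $L_k$ such that, for $0<\gamma<1-1/q$,
\begin{equation}\label{eqColor}
L_k+s_n-\frac{\log Y_{n,k}}{m_k}=\sum_{l>n}\frac{X_{l,k}\,\xi_l}{Y_{l-1,k}}+O\big(N_{n,k}^{1-q}\log N_{n,k}\big)=o\big(N_{n,k}^{-\gamma}\big).
\end{equation}
\end{lem}

{\it Proof.} After its $j$-th draw, the amount of color $k$ and the setting of its alarm are
$$S_j=Y_{0,k}+\sum_{i=1}^jU_i'\sim m_kj\qquad\text{and}\qquad t_j=\frac{V_{0,k}}{S_0}+\sum_{i=1}^j\frac{V_i'}{S_i}.$$
Let $D_j=m_k^{-1}\log S_j-t_j$. With $u=U_j'/S_{j-1}$ we have
$$D_j-D_{j-1}=\frac{\xi_j'}{S_{j-1}}+r_j,\qquad r_j=\frac{\log(1+u)-u}{m_k}+\frac{V_j'}{S_{j-1}}\cdot\frac{u}{1+u}.$$
Since $0\le u-\log(1+u)\le u^q$ and $u/(1+u)\le u^{q-1}$, the quantities $S_{j-1}^q|r_j|$ are bounded by the integrable i.i.d.\ variables $(U_j')^q/m_k+(U_j')^{q-1}V_j'$. Now (MZ), together with Abel's inequality for the non-increasing weights $1/S_{i-1}$, gives
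$$\sum_{i=j+1}^{2j}|r_i|=O(j^{1-q}),\qquad
\max_{j<l\le2j}\Big|\sum_{i=j+1}^l\frac{\xi_i'}{S_{i-1}}\Big|\le\frac1{S_j}\max_{j<l\le2j}\Big|\sum_{i=j+1}^l\xi_i'\Big|=o(j^{-\gamma}).$$
Summing over the blocks $(j,2j],(2j,4j],\ldots$ shows that $D_j$ has a finite limit $L_k$, and that
$$L_k-D_j=\sum_{i>j}\frac{\xi_i'}{S_{i-1}}+O(j^{1-q})=o(j^{-\gamma}).$$
If $N_{n,k}=j\ge1$, then $Y_{n,k}=S_j$ and $t_{j-1}\le s_n\le t_j$. So the left side of (\ref{eqColor}) differs from $L_k-D_j$ by $t_j-s_n\le V_j'/S_j=O(j^{-1}\log j)$. $\Box$

\bigskip
{\it Proofs of Theorems \ref{thLimitEqual} and \ref{thLimit}.} We may assume $q\le2$. Subtract (\ref{eqColor}) for $k=2$ from (\ref{eqColor}) for $k=1$. The time $s_n$ cancels, and we get $\log\psi_n\to m_1(L_1-L_2)$. If $\rho=1$, then $Z_n=\psi_n/(1+\psi_n)$. $\Box$

\bigskip
Since $Y_{n,k}\sim m_kN_{n,k}$, it follows that $N_{n,1}\approx N_{n,2}^\rho$. As $N_{n,1}+N_{n,2}=n$, we obtain
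\begin{equation}\label{eqOrder}
N_{n,1}\approx n^\rho,\qquad N_{n,2}\approx n.
\end{equation}
With finite second moments, the same subtraction therefore gives, for every $\gamma<1/2$,
\begin{equation}\label{eqLinear}
\log\psi_\infty-\log\psi_n=m_1\sum_{l>n}\frac{(X_{l,1}-X_{l,2})\,\xi_l}{Y_{l-1,k_l}}+O(n^{-\rho}\log n)=o(n^{-\rho\gamma}).
\end{equation}

The next lemma concerns Brownian paths only. It isolates the last step of Zhang's proofs. The increment bound in it is a crude form of Theorem 1.2.1 of Cs\"org\H o and R\'ev\'esz (1981), which we prove directly. Given $\theta\in[0,1/2)$, put $\ell(x)=(\log\log x)^{1/2}$ if $\theta=0$, and $\ell(x)=(\log x)^{1/2}$ if $\theta>0$.

\begin{lem}\label{lemBrown}
Let $B$ be a standard Brownian motion, and let $h>0$ and $T_n\ge0$ be random variables with $T_n=hn^\rho+o(n^{\rho(1-\theta)})$. Then
$$\sum_{l>n}\frac{B(T_l)-B(T_{l-1})}{l^\rho}=hG(hn^\rho)+o\big(n^{-\rho(1+\theta)/2}\ell(n)\big).$$
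\end{lem}

{\it Proof.} Fix $\epsilon>0$, and for $u=2^i$ put $a=\epsilon u^{1-\theta}$. Consider the event that $|B(t)-B(ja)|>3\sqrt a\,\ell(u)$ for some integer $0\le j\le u/a$ and some $t\in[ja,(j+2)a]$. By the reflection principle its probability is at most $2(1+u^\theta/\epsilon)e^{-2\ell(u)^2}$, which is summable in $i$. So for all large dyadic $u$,
$$|B(s)-B(t)|\le6\sqrt{\epsilon u^{1-\theta}}\,\ell(u)\quad\text{whenever }s,t\in[0,u],\ |s-t|\le\epsilon u^{1-\theta}.$$
Let $T(x)=T_l$ for $l^\rho\le x<(l+1)^\rho$, so that $T(x)=hx+o(x^{1-\theta})$. Taking $u\in[2hx,4hx)$ and $\epsilon=1,\frac12,\frac13,\ldots$, we get
$$R(x):=B(T(x))-B(hx)=o\big(x^{(1-\theta)/2}\ell(x)\big).$$
The sum in the lemma is the Stieltjes integral of $1/x$ against $B(T(x))$ over $(n^\rho,\infty)$. Integrating by parts and using (\ref{eqG}), we find that it equals
$$hG(hn^\rho)-\frac{R(n^\rho)}{n^\rho}+\int_{n^\rho}^\infty\frac{R(x)}{x^2}\,dx.$$
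The last two terms have the stated order. $\Box$

\bigskip
{\it Proofs of Theorems \ref{thEqual} and \ref{thUnequal}.} Put
$$(\kappa,h)=(m_1,\,H)\ \text{ if }\rho=1,\qquad
(\kappa,h)=\Big(\frac{\sqrt{m_1m_2^\rho}}{\sigma_1},\,\frac1{\psi_\infty}\Big)\ \text{ if }\rho<1.$$

\smallskip
{\it Step 1: the coupling.} We generate the inputs $(\bm U_n,V_n)$ of the alarm construction from a Brownian motion $B$. Take $B$, $V_{0,1}$, $V_{0,2}$ and uniform variables $\eta_1,\eta_2,\ldots$, all independent. Let $\{\mathscr H_t\}$ be the usual filtration of $B$, with the other variables included in $\mathscr H_0$. Start with $T_0=0$ and $\mathscr G_0=\sigma(V_{0,1},V_{0,2})$.

Suppose that $n-1$ steps are done and $\mathscr G_{n-1}\subset\mathscr H_{T_{n-1}}$. The alarms already determine the next color $k=k_n$. Define
$$c_n=\frac{\kappa n^\rho(X_{n,1}-X_{n,2})}{Y_{n-1,k}},\qquad
b_n(t)=\frac{B(T_{n-1}+c_n^2t)-B(T_{n-1})}{c_n}.$$
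The factor $c_n$ is nonzero and $\mathscr G_{n-1}$-measurable. By the strong Markov property, scaling and symmetry, $b_n$ is a standard Brownian motion independent of $\mathscr H_{T_{n-1}}$.

Let $(\bm U,V)$ denote a generic pair with the law required of the inputs. Apply to $b_n$ the stopping rule (S) for $U_k/m_k-V$, and call the resulting time $\tau_n$. Use $\eta_n$ to sample $(\bm U_n,V_n)$ from the conditional law of $(\bm U,V)$ given $U_k/m_k-V=b_n(\tau_n)$. Perform step $n$ with these inputs, and set
$$T_n=T_{n-1}+c_n^2\tau_n,\qquad \mathscr G_n=\mathscr G_{n-1}\vee\sigma(\bm U_n,V_n,\tau_n).$$
Then $T_n$ is a stopping time, since $\{T_n<t\}$ is the union over rational $r>0$ of the events $\{\tau_n<r,\ T_{n-1}+c_n^2r<t\}\in\mathscr H_t$. Moreover $\mathscr G_n\subset\mathscr H_{T_n}$, and
\begin{equation}\label{eqEmbed}
B(T_n)-B(T_{n-1})=c_n\xi_n.
\end{equation}

Given $\mathscr G_{n-1}$, the pair $(\bm U_n,V_n)$ has the law of $(\bm U,V)$, whichever color is drawn. So the inputs are i.i.d.\ and independent of $\mathscr G_0$, and the urn has the correct law. To attach the construction to a given urn, sample $B$ and the auxiliary variables from their regular conditional law given $(k_n,\bm U_n)_{n\ge1}$. Property (a) holds by definition, and Property (c) is the strong Markov property.

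Finally, the conditional law of $\tau_n$ given $\mathscr G_{n-1}$ depends only on $k_n$. By (D) and (S), for each color $k$ the times $\tau_j'$ are i.i.d., with mean $\sigma_k^2$ and a finite moment of order $p/2$.

\smallskip
{\it Step 2: the stopping times.} Fix $\theta$ such that
\begin{equation}\label{eqTheta}
0\le\theta<1/2,\qquad \theta\le1-2/p,\qquad\text{and}\quad\rho\theta<1-\rho\ \text{ if }\rho<1.
\end{equation}
Write $a_n\doteq b_n$ for $a_n/b_n=1+o(n^{-\rho\theta})$. We claim that
\begin{equation}\label{eqClock}
T_n\doteq hn^\rho.
\end{equation}

By (MZ) and (\ref{eqOrder}) we have $Y_{n,k}\doteq m_kN_{n,k}$, and by (\ref{eqLinear}) we have $Y_{n,1}\doteq\psi_\infty Y_{n,2}^\rho$. Thus $n/N_{n,2}=1+N_{n,1}/N_{n,2}\doteq1+\psi_\infty$ if $\rho=1$, while $n/N_{n,2}=1+O(n^{\rho-1})\doteq1$ if $\rho<1$. Hence
\begin{equation}\label{eqGrowth}
m_kN_{n,k}\doteq Y_{n,k}\doteq y_kn^\rho.
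\end{equation}
If $\rho=1$, this holds for both colors, with $y_1=m_1Z_\infty$ and $y_2=m_1(1-Z_\infty)$. If $\rho<1$, it holds for color 1, with $y_1=m_2^\rho\psi_\infty$.

Color $k$ contributes $\sum_{j\le N_{n,k}}(c_j')^2\tau_j'$ to $T_n$. For $a>0$ and arbitrary random weights $w_j$,
\begin{equation}\label{eqWeights}
w_j=o(j^{a-1})\quad\Longrightarrow\quad\sum_{j\le N}w_j\tau_j'=o(N^a).
\end{equation}
Indeed, $\tau_j'\ge0$ and $\sum_{j\le N}\tau_j'=O(N)$, so the block $2^i\le j<2^{i+1}$ contributes $o(2^{ia})$.

For a color satisfying (\ref{eqGrowth}), the $j$-th draw occurs at a step $l$ with $l^\rho\approx j$. So $(c_j')^2=(\kappa/y_k)^2+o(j^{-\theta})$. By (MZ) with $\gamma=\theta$ and (\ref{eqWeights}) with $a=1-\theta$, the contribution of this color is
$$\frac{\kappa^2\sigma_k^2}{y_k^2}N_{n,k}+o\big(N_{n,k}^{1-\theta}\big)\doteq\frac{\kappa^2\sigma_k^2}{m_ky_k}\,n^\rho.$$
If $\rho=1$, the two coefficients add up to $H$. If $\rho<1$, the coefficient for color 1 is $1/\psi_\infty$. In that case color 2 has $(c_j')^2=O(j^{2\rho-2})=o(j^{\rho(1-\theta)-1})$ by (\ref{eqOrder}) and (\ref{eqTheta}), so it contributes $o(n^{\rho(1-\theta)})$ by (\ref{eqWeights}). This proves (\ref{eqClock}).

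\smallskip
{\it Step 3: the approximation.} By (\ref{eqEmbed}), the $l$-th term of the series in (\ref{eqLinear}) is exactly $(B(T_l)-B(T_{l-1}))/(\kappa l^\rho)$. So (\ref{eqClock}) and Lemma \ref{lemBrown} give
$$\Delta_n:=\log\psi_\infty-\log\psi_n=\frac{m_1h}{\kappa}\,G(hn^\rho)+o\big(n^{-\rho(1+\theta)/2}\ell(n)\big).$$
By (\ref{eqLinear}) with $\gamma=3/8$ we also have $\Delta_n^2=o(n^{-3\rho/4})$. This is absorbed in the error term above, because $\theta<1/2$.

If $\rho=1$, take $\theta=1-2/p$. Taylor's formula for $x\mapsto e^x/(1+e^x)$ gives
$$Z_\infty-Z_n=Z_\infty(1-Z_\infty)\Delta_n+O(\Delta_n^2),$$
which is (\ref{eqEqual}). Relation (\ref{eqClock}) is Property (b).

If $\rho<1$, take $\theta\in(\delta,\delta_*)$. Then
$$\psi_\infty-\psi_n=\psi_\infty\Delta_n+O(\Delta_n^2),\qquad
\psi_\infty\frac{m_1h}{\kappa}=\frac{\sigma_1\sqrt{m_1}}{m_2^{\rho/2}},$$
which gives (\ref{eqUnequal}), and (\ref{eqClock}) gives Property (b$'$). Step 1 does not involve $\theta$, so the same Brownian motion serves for every $\delta$. The choice $\theta=0$ gives the case $p=2$ of Remark \ref{remTwo}. $\Box$

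\begin{thebibliography}{99}
\footnotesize

\bibitem{AMS09}
{\sc Aletti, G., May, C.} and {\sc Secchi, P.} (2009). A central limit theorem, and related results, for a two-color randomly reinforced urn. {\em Adv. Appl. Probab.}, {\bf 41}: 829--844.

\bibitem{A69}
{\sc Athreya, K. B.} (1969). On a characteristic property of P\'olya's urn. {\em Studia Sci. Math. Hungar.}, {\bf 4}: 31--35.

\bibitem{AK67}
{\sc Athreya, K. B.} and {\sc Karlin, S.} (1967). Limit theorems for the split times of branching processes. {\em J. Math. Mech.}, {\bf 17}: 257--277.

\bibitem{AK68}
{\sc Athreya, K. B.} and {\sc Karlin, S.} (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. {\em Ann. Math. Statist.}, {\bf 39}: 1801--1817.

\bibitem{BHZ02}
{\sc Bai, Z. D., Hu, F.} and {\sc Zhang, L.-X.} (2002). Gaussian approximation theorems for urn models and their applications. {\em Ann. Appl. Probab.}, {\bf 12}: 1149--1173.

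\bibitem{B95}
{\sc Billingsley, P.} (1995). {\em Probability and Measure}, 3rd ed. Wiley, New York.

\bibitem{C09}
{\sc Crimaldi, I.} (2009). An almost sure conditional convergence result and an application to a generalized P\'olya urn. {\em Int. Math. Forum}, {\bf 4}: 1139--1156.

\bibitem{CR81}
{\sc Cs\"org\H o, M.} and {\sc R\'ev\'esz, P.} (1981). {\em Strong Approximations in Probability and Statistics}. Academic Press, New York.

\bibitem{D90}
{\sc Davis, B.} (1990). Reinforced random walk. {\em Probab. Theory Relat. Fields}, {\bf 84}: 203--229.

\bibitem{D36}
{\sc Doob, J. L.} (1936). Note on probability. {\em Ann. of Math.}, {\bf 37}: 363--367.

\bibitem{J04}
{\sc Janson, S.} (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. {\em Stochastic Process. Appl.}, {\bf 110}: 177--245.

\bibitem{J24}
{\sc Janson, S.} (2024). Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299.

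\bibitem{K02}
{\sc Kallenberg, O.} (2002). {\em Foundations of Modern Probability}, 2nd ed. Springer, New York.

\bibitem{MF09}
{\sc May, C.} and {\sc Flournoy, N.} (2009). Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn. {\em Ann. Statist.}, {\bf 37}: 1058--1078.

\bibitem{MPS06}
{\sc Muliere, P., Paganoni, A. M.} and {\sc Secchi, P.} (2006). A randomly reinforced urn. {\em J. Statist. Plann. Inference}, {\bf 136}: 1853--1874.

\bibitem{O08}
{\sc Oliveira, R.} (2008). Balls-in-bins processes with feedback and Brownian motion. {\em Combin. Probab. Comput.}, {\bf 17}: 87--110. arXiv:math/0510648.

\bibitem{S64}
{\sc Strassen, V.} (1964). An invariance principle for the law of the iterated logarithm. {\em Z. Wahrsch. Verw. Gebiete}, {\bf 3}: 211--226.

\bibitem{Z11}
{\sc Zhang, L.-X.} (2011). A Gaussian process approximation for two-color randomly reinforced urns. arXiv:1104.3392. Published in {\em Electron. J. Probab.}, {\bf 19} (2014), no.~86: 1--19.

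\bibitem{ZH09}
{\sc Zhang, L.-X.} and {\sc Hu, F.} (2009). The Gaussian approximation for multi-color generalized Friedman's urn model. {\em Sci. China Ser. A}, {\bf 52}: 1305--1326.

\bibitem{ZHCC14}
{\sc Zhang, L.-X., Hu, F., Cheung, S. H.} and {\sc Chan, W. S.} (2014). Asymptotic properties of multicolor randomly reinforced P\'olya urns. {\em Adv. Appl. Probab.}, {\bf 46}: 585--602.

\end{thebibliography}
\end{document}
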